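# The Frobenius–Schur formula from Tr XY = Tr YX

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shimizu proved that the Frobenius–Schur indicator of a module over a separable pivotal algebra is a value of its character. We prove this by writing the two operators involved as $\sum Y_iX_i$ and $\sum X_iY_i$. The proof needs neither an averaging operator on bilinear forms nor the formula for the trace of a tensor flip. It applies to every finite-dimensional projective module, including cases where no character formula exists. We deduce Shimizu's antipode trace formulas, his coalgebra formula and his twisted quasi-Hopf formula.

## 1. The theorem and its known proofs

Let $k$ be any field. Modules $V$ are finite-dimensional left modules. We write $\chi_V$ for the character, $(v_i)$ for a basis of $V$, and $(v^i)$ for the dual basis. Sums are suppressed in tensors such as $E=E^1\otimes E^2$.

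A *pivotal algebra* $(A,S,g)$ is an algebra $A$ with an anti-algebra map $S:A\to A$ and a unit $g$ such that
$$S^2(a)=gag^{-1},\qquad S(g)=g^{-1}.$$
The dual $V^*$ is a module via $(a\lambda)(v)=\lambda(S(a)v)$. Let $B\cong\operatorname{Hom}_A(V,V^*)$ be the space of *invariant* bilinear forms on $V$, those with $b(av,w)=b(v,S(a)w)$. Every $b\in B$ satisfies
$$b(S(a)w,gv)=b(w,S^2(a)gv)=b(w,gav).\tag{1}$$
So $(\Sigma b)(v,w)=b(w,gv)$ defines an operator on $B$. The *Frobenius–Schur indicator* is
$$\nu(V)=\operatorname{Tr}\Sigma .$$
This is the definition in [Sh], written in terms of forms. Indeed, Shimizu takes the trace of $\phi\mapsto\phi^*j$ on $\operatorname{Hom}_A(V,V^*)$, where $j(v)(\lambda)=\lambda(gv)$, and $(\phi^*j)(v)(w)=\phi(w)(gv)$.

A *separability idempotent* is an element $E\in A\otimes A$ with
$$aE^1\otimes E^2=E^1\otimes E^2a\quad(a\in A),\qquad E^1E^2=1.\tag{2}$$

The main theorem of [Sh], announced in its introduction, is part (a) below. Part (b) gives its meaning for simple modules.

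**Theorem 1** ([Sh, Theorems 3.8 and 3.4]). *Let $V$ be a module over a pivotal algebra $(A,S,g)$.*

*(a) For every separability idempotent $E$ of $A$,*
$$\nu(V)=\chi_V\big(S(E^1)\,g\,E^2\big).$$

*(b) Suppose that $V$ is absolutely simple. Then $\nu(V)\in\{0,\pm1\}$, and the following are equivalent: $\nu(V)\neq0$; $V\cong V^*$; $V$ has a nondegenerate invariant form $b$. Such a form is unique up to a scalar and satisfies $b(w,gv)=\nu(V)\,b(v,w)$.*

The theorem includes its twisted version. If $\tau$ is an involutive automorphism of $A$ that commutes with $S$ and fixes $g$, the twisted indicator $\nu^\tau$ is the indicator for $(A,S\tau,g)$.

### Earlier proofs

The proofs I know, of the formula and of its special cases, follow two methods.

The first works with matrix algebras and simple modules. Linchenko and Montgomery [LM] treat split semisimple algebras with involution using Albert's classification of involutions. Geck [Ge] follows the original argument of Frobenius and Schur and uses the Schur relations. Related formulas are due to Doi [Do].

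The second method is the shortest I know. It is the usual averaging argument for finite groups, carried over to Hopf algebras by Kashina, Sommerhäuser and Zhu [KSZ, §2]. Schauenburg [Sc] used it to simplify the proof of the Mason–Ng theorem [MN], and Shimizu used it to prove Theorem 1(a). It has three steps.

1. Construct a projection from the space of all bilinear forms onto $B$.
2. Use cyclicity of the trace to transfer $\operatorname{Tr}\Sigma$ to that larger space.
3. Return to $V$ by a second trace identity, $\operatorname{Tr}(\mathrm{flip}\circ(M\otimes N))=\operatorname{Tr}(MN)$, proved in coordinates.

### What is new

We pass directly between $B$ and $V^*$, using cyclicity of the trace once. The larger space, the projection and the second trace identity are not needed. The argument proves the following stronger statement, which to my knowledge is new.

**Theorem 2.** *Let $V$ be a module over any pivotal algebra, and let $\kappa\in k$. Suppose that finitely many $A$-linear maps $f_i:V\to A$ and vectors $m_i\in V$ satisfy $\sum_i f_i(v)m_i=\kappa v$ for all $v$. Then the operator*
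$$Z:V\to V,\qquad Z(v)=\sum_i S(f_i(v))\,g\,m_i,$$
*has trace $\kappa\,\nu(V)$.*

By the dual basis lemma, such data exist with $\kappa=1$ exactly when $V$ is projective. Computing traces with projective dual bases is a classical device, familiar from the Hattori–Stallings trace. The dual basis attached to a separability idempotent is also classical.

The averaging proof of Theorem 1(a) is already short, and the saving there is one of its two trace computations together with the auxiliary space. There is a further saving in the companion results. They have separate arguments in [Sh], and in Section 3 each is a choice of $f_i$ and $m_i$. Part (b) is Schur's lemma, and I claim nothing new for it.

## 2. The proof

**Proof of Theorem 2.** Define $X_i:B\to V^*$ and $Y_i:V^*\to B$ by
$$(X_ib)(v)=b(v,gm_i),\qquad (Y_i\lambda)(v,w)=\lambda\big(S(f_i(v))\,w\big).$$
The form $Y_i\lambda$ is invariant because $S(f_i(av))=S(f_i(v))S(a)$. By definition, $\sum_iX_iY_i$ is the transpose of $Z$. By (1),
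$$\sum_i(Y_iX_ib)(v,w)=\sum_i b\big(S(f_i(v))w,\,gm_i\big)=\sum_i b\big(w,\,gf_i(v)m_i\big)=\kappa\,b(w,gv).$$
So $\sum_iY_iX_i=\kappa\Sigma$. Now take traces. ∎

**Proof of Theorem 1.** (a) Take $f_i(v)=v^i(E^2v)E^1$ and $m_i=v_i$. The first equation in (2) makes $f_i$ $A$-linear, and the second gives $\sum_if_i(v)v_i=E^1E^2v=v$. Since $Z(v)=S(E^1)gE^2v$, Theorem 2 is the formula.

(b) A nonzero module map $V\to V^*$ is injective by simplicity, hence bijective. So if $V\not\cong V^*$, then $B=0$ and $\nu(V)=0$. Otherwise $B\cong\operatorname{End}_A(V)=k$ is spanned by a nondegenerate form $b$, and $\Sigma b=\nu(V)b$. In that case $\nu(V)=\pm1$, because
$$(\Sigma^2b)(v,w)=b(gv,gw)=b(v,S(g)gw)=b(v,w).\qquad∎$$

This completes the proof of the main theorem. The remaining sections give consequences.

## 3. Other choices of dual basis

### Traces of the antipode

**Corollary 3** (cf. [Sh, Theorems 3.5(a) and 3.6]).

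*(a) If $\dim A<\infty$, the regular module has $\nu(A)=\operatorname{Tr}(a\mapsto S(a)g)$.*

*(b) If $V$ is absolutely simple and self-dual, then $S$ induces a map $S_V$ on $\operatorname{End}_k(V)$, and*
$$\operatorname{Tr}\big(x\mapsto S_V(x)\,gh\big)=\nu(V)\,\chi_V(h)\qquad(h\in A).$$

*Proof.* (a) Take the single pair $f=\mathrm{id}_A$, $m=1$.

(b) The map $A\to\operatorname{End}_k(V)$ is onto by the density theorem. Its kernel is $S$-stable because $V$ has a nondegenerate invariant form. Passing to the quotient changes neither $B$ nor $\Sigma$, so assume $A=\operatorname{End}_k(V)$.

Let $f_i(v)$ be the endomorphism $w\mapsto v^i(w)v$, and let $m_i=hv_i$. Then $\kappa=\chi_V(h)$. The $f_i$ are the inclusions of the columns in $A\cong V^{\oplus\dim V}$, and the corresponding projections are $x\mapsto xv_i$. Thus $Z$ is the sum of the diagonal blocks of $x\mapsto S(x)gh$, and the two operators have the same trace. ∎

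Shimizu's two formulas are the cases $h=1$ and $h=g^{-1}$ of (b). For the second, note that $\chi_V(g^{-1})=\chi_{V^*}(g)=\chi_V(g)$.

### Coalgebras

A *copivotal coalgebra* is a coalgebra $C$, of any dimension, with an anti-coalgebra map $S$ and a functional $\gamma$ such that the convolution algebra $(C^*,S^*,\gamma)$ is pivotal.

A finite-dimensional right comodule $V$ is a $C^*$-module via $\phi v=\phi(v_{(1)})v_{(0)}$. This identification preserves subobjects, morphisms, duals and $\Sigma$. Hence it preserves $\nu(V)$, and Theorem 1(b) applies to comodules. The character $\theta\in C$ of $V$ is determined by $\chi_V(\phi)=\phi(\theta)$.

A *coseparability idempotent* is a bilinear form $\omega$ on $C$ with
$$c_{(1)}\,\omega(c_{(2)},d)=\omega(c,d_{(1)})\,d_{(2)},\qquad \omega(c_{(1)},c_{(2)})=\varepsilon(c).$$

**Corollary 4** ([Sh, Theorem 4.7]). *For any such $\omega$,*
$$\nu(V)=\omega\big(S(\theta_{(1)}),\theta_{(3)}\big)\,\gamma(\theta_{(2)}).$$

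*Proof.* Take $f_i(v)=v^i(v_{(0)})\,\omega(-,v_{(1)})\in C^*$ and $m_i=v_i$. The first axiom gives
$$f_i(\phi v)(c)=v^i(v_{(0)})\,\omega(c,v_{(1)})\,\phi(v_{(2)})=\phi(c_{(1)})\,f_i(v)(c_{(2)}),$$
so $f_i$ is $C^*$-linear. The second gives $\sum_if_i(v)v_i=\omega(v_{(1)},v_{(2)})v_{(0)}=v$. Finally,
$$Z(v)=\omega\big(S(v_{(1)}),v_{(3)}\big)\,\gamma(v_{(2)})\,v_{(0)},$$
and the trace of this operator is the stated number. ∎

The algebra $C^*$ need not be separable. Since Theorem 2 asks only for projectivity, no reduction to finite-dimensional subcoalgebras is needed.

### An example with no character formula

Suppose $\operatorname{char}k\ne2$. Sweedler's algebra is generated by $g$ and $x$ with $g^2=1$, $x^2=0$ and $gx=-xg$. It is pivotal with $S(g)=g$ and $S(x)=xg$.

Put $e_\pm=(1\pm g)/2$. The projective module $P_\pm=Ae_\pm$ has basis $e_\pm,\ xe_\pm$. Take $f$ to be its inclusion in $A$, and $m=e_\pm$. Then $Z(e_\pm)=\pm e_\pm$ and $Z(xe_\pm)=e_\pm xe_\pm=0$, so $\nu(P_\pm)=\pm1$.

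Both characters take the values $2,0,0,0$ on $1,g,x,gx$. So Theorem 2 computes indicators that no formula of the form $\nu(V)=\chi_V(z)$ can give.

## 4. The twisted formula for quasi-Hopf algebras

Shimizu's main application of Theorem 1 is a twisted Mason–Ng formula. This deduction can also be shortened, by choosing $E$ so that Theorem 1(a) gives the formula in its final form.

Let $(H,\Delta,\varepsilon,\Phi,S,\alpha,\beta)$ be a finite-dimensional semisimple quasi-Hopf algebra over an algebraically closed field of characteristic zero. Let $\Lambda$ be its normalized integral, that is, the central idempotent of the trivial module. We use the antipode axioms and two standard facts, both also used in [Sc] and [Sh].

* **Duality** ([Dr]; see [Sc, §2]). Every $H$-linear map $V^*\otimes V\to k$ has the form $\lambda\otimes v\mapsto\lambda(\alpha\,\phi(v))$ with $\phi\in\operatorname{End}_H(V)$.
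* **The canonical pivotal element** ([ENO, Propositions 8.23 and 8.24]; see [Sc, §3]). There is an element $g$ such that $(H,S,g)$ is a pivotal algebra and
$$\chi_V(S(\alpha)g\beta)=\dim V\quad\text{for all }V.\tag{3}$$

The second fact is deep. It is needed to state the result, since it supplies the $g$ that defines the indicator.

Let $\tau$ be an involutive algebra automorphism of $H$ that commutes with $S$ and fixes $\alpha$ and $\beta$. Every involution of $H$ in the sense of [Sh] qualifies. Then $\tau(g)$ also implements $S^2$, so it differs from $g$ by a central factor. It also satisfies (3), because $\chi_V\circ\tau$ is the character of a module of dimension $\dim V$. The central factor therefore acts as $1$ on every simple module. So $\tau(g)=g$, and $\nu^\tau$ is defined.

**Corollary 5** (cf. [Sh, §3.4]). *Let $p,q\in H\otimes H$ satisfy $S(p^1)\alpha p^2=1=q^1\beta S(q^2)$, and put $t=q\Delta(\Lambda)p$. Then, for every module $V$,*
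$$\nu^\tau(V)=\chi_V\big(\tau(t^1)\,t^2\big).$$

Shimizu takes $p\in\{p_L,p_R\}$ and $q\in\{q_L,q_R\}$, the Hausser–Nill elements. For these, the hypotheses are the two antipode axioms involving $\Phi^{\pm1}$. The case $\tau=\mathrm{id}$ is due to Mason and Ng [MN], and the twisted Hopf case to Sage and Vega [SV].

*Proof.* We show that $E=S(t^1)g\otimes t^2$ is a separability idempotent. Theorem 1(a) for $(H,S\tau,g)$ then gives the result, since
$$S\tau(E^1)\,g\,E^2=g^{-1}S^2(\tau(t^1))\,g\,t^2=\tau(t^1)\,t^2.$$

Put $u=q\Delta(\Lambda)$, so that $t=up$ and $u\Delta(h)=\varepsilon(h)u$. For any linear map $F:H\to H$, the functional $\lambda\otimes v\mapsto\lambda\big(S(u^1)F(u^2v)\big)$ on $H^*\otimes H$ is therefore $H$-linear. By duality there is $\phi\in\operatorname{End}_H(H)$ with
$$S(u^1)F(u^2v)=\alpha\,\phi(v).$$
It follows that
$$S(t^1)F(t^2v)=S(p^1)\alpha p^2\,\phi(v)=\phi(v).$$

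First take $F(v)=\mu(v)g$ with $\mu\in H^*$. Then $\phi(v)=\mu(E^2v)E^1$. The identity $\phi(a)=a\phi(1)$, for all $\mu$, is the first equation in (2). In particular $z=E^1E^2$ is central.

Next take $F(v)=gv$ and evaluate at $v=1$. This gives $S(u^1)gu^2=\alpha z$. Suppose that $z$ acts on a simple module $V$ as the scalar $c$. By (3),
$$\chi_V(S(\beta)\alpha g^{-1})=\chi_{V^*}(S(\alpha)g\beta)=\dim V.$$
Hence
$$c\dim V=\chi_V\big(S(\beta)S(u^1)\,gu^2g^{-1}\big)=\chi_V\big(S(u^1\beta S(u^2))\big)=\dim V.$$
The last step uses $\Lambda_{(1)}\beta S(\Lambda_{(2)})=\beta$ and $q^1\beta S(q^2)=1$. So $c=1$ for every simple module, and $z=1$. ∎

The normalization by $\dim V$, and the observation that it needs only $S(p^1)\alpha p^2=1$, follow an idea in [Sc, §3]. Compared with [Sh, §3.4], the argument avoids the identities of [MN, Lemma 3.1], the invariance of the canonical pivotal structure under monoidal equivalences, and the calculation with two copies of $\Lambda$ that eliminates $g$.
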